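# Physical Potentials and the $S_3$ Constants of the $L=1$ Baryons

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Collins and Georgi found that the chiral quark model fits the $L=1$ baryons better than the quark model when the spatial integrals are left free. They asked whether a physical potential can produce the fitted integrals. We answer in the negative, using the exact three-quark wave functions for hypercentral, linear and Cornell confinement; in the last two cases we assume that the spin-orbit force leaves the $S$ wave the lowest even level of a quark pair. For hypercentral confinement with any radial function, and for linear confinement with a Coulombic force of any strength, the nonstrange masses exclude their chiral model altogether. We also show that, in the $SU(3)$ limit, the two models differ by one operator, which no Galilean invariant two-body force generates. Without this operator the $\Lambda(1520)$–$\Lambda(1405)$ splitting obeys a bound that involves masses only and allows arbitrary $SU(3)$ breaking in the central forces. The data violate the bound, so gluon and Goldstone boson exchange share the same difficulty.

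## 1. Introduction

The negative parity $70$-plet is a standard testing ground for the forces between constituent quarks, whether these come from gluons [1] or from Goldstone bosons [2]. Collins and Georgi [3] used the permutation group $S_3$ to compare the two without choosing spatial wave functions. They obtained $\chi^2=123.6$ for the quark model and $24.8$ for the chiral quark model, or $79.2$ and $33.2$ with $SU(3)$ symmetric spin operators. They left open whether a physical potential realizes their best fit.

Later work enlarged the set of operators, within the $1/N_c$ expansion [4] and within the quark model. Pirjol and Schat [5] treated general two-body forces with arbitrary wave functions. They found pure gluon exchange disfavored by the $\Lambda$ splitting, evaluated in the $SU(3)$ limit, and concluded that the force is a mixture of gluon and Goldstone boson exchange. Willemyns and Schat [6] used oscillator wave functions and found that the nonstrange data exclude neither a flavor independent nor a flavor dependent force. All these fits treat the spin-orbit constants as independent.

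Here we add the information that the wave functions solve the Schrödinger equation. The spin-orbit constants are then far from independent, and they can be bounded even when the three-body problem has no closed solution. The bounds rule out the fitted constants of the chiral model of [3]. They also limit the $\Delta(1700)$–$\Delta(1620)$ splitting of that model to less than $5$ MeV for hypercentral confinement, and to less than $58$ MeV for linear confinement with a Coulombic spin-orbit force. The observed range is $60$–$140$ MeV. Separately, we turn the objection of [5] to gluon exchange into an analytic inequality which holds for Galilean invariant two-body forces of any flavor structure.

Like the earlier authors, we treat the spin-flavor forces to first order within one $70$-plet and identify the eigenvalues with Breit–Wigner masses. Our exclusions are statements about that framework. We perform no new fit. Apart from the measured masses and the published fits, the only numerical inputs are three tabulated eigenvalues of the linear potential.

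## 2. $S_3$ and the Quark Pair.

Let $\vec\rho=(\vec r_1-\vec r_2)/\sqrt2$ and $\vec\lambda=(\vec r_1+\vec r_2-2\vec r_3)/\sqrt6$. The confining Hamiltonian $H_0$ is independent of spin and flavor and invariant under time reversal. Its lowest mixed symmetry level with $L^P=1^-$ is described by two real vector functions $(\vec\psi,\vec\phi)$, which transform under $S_3$ like $(\vec\rho,\vec\lambda)$. Thus $\vec\psi$ is odd in $\vec\rho$ and $\vec\phi$ is even. We normalize $\int\vec\psi^{\,2}=\int\vec\phi^{\,2}=1$. For any $\vec u$, normalized or not, we write $\langle O\rangle_u=\int\vec u\cdot O\vec u$.

With spin functions $\chi$ and flavor functions $\eta$ in the same $S_3$ basis, the multiplets are

$$
\begin{aligned}
{}^48&:\ \chi^S(\eta^\rho\psi+\eta^\lambda\phi)/\sqrt2,\\
{}^28&:\ [\eta^\lambda(\chi^\rho\psi-\chi^\lambda\phi)+\eta^\rho(\chi^\lambda\psi+\chi^\rho\phi)]/2,\\
{}^210&:\ \eta^S(\chi^\rho\psi+\chi^\lambda\phi)/\sqrt2,\\
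{}^21&:\ \eta^A(\chi^\lambda\psi-\chi^\rho\phi)/\sqrt2 .
\end{aligned}\tag{2.1}
$$

If $|i\rangle$ has the spin of quark $i$ down and the others up, then $\chi^\rho=(|1\rangle-|2\rangle)/\sqrt2$ and $\chi^\lambda=(|1\rangle+|2\rangle-2|3\rangle)/\sqrt6$. The operators $\vec s_\pm=\vec s_1\pm\vec s_2$ therefore have

$$
\begin{gathered}
\langle\chi^\lambda|\vec s_+|\chi^\lambda\rangle=\tfrac43\vec S,\qquad
\langle\chi^\rho|\vec s_-|\chi^\lambda\rangle=-\tfrac2{\sqrt3}\vec S,\qquad
\langle\chi^S|\vec s_+|\chi^S\rangle=\tfrac23\vec S,\\
\langle\chi^S|\vec s_-|\chi^\rho\rangle=\sqrt3\,\langle\chi^S|\vec s_+|\chi^\lambda\rangle .
\end{gathered}\tag{2.2}
$$

### 2.1. The Spatial Integrals.

Put $\vec\ell=\vec\rho\times\vec p_\rho$. For a radial function $f(\rho)$, the Wigner–Eckart theorem defines three numbers,

$$
\langle\psi|f\vec\ell\,|\psi\rangle=A\vec L,\qquad
\langle\phi|f\vec\ell\,|\phi\rangle=B\vec L,\qquad
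\langle\psi|f\,\vec\rho\times\vec p_\lambda|\phi\rangle=X\vec L. \tag{2.3}
$$

The wave functions are sums of partial waves $(\ell,\ell_\lambda)$ with $\ell_\lambda=\ell\mp1$. On these, $K=\frac12\vec\ell\cdot\vec L$ equals $(\ell+1)/2$ and $-\ell/2$ respectively. We have $A=\langle fK\rangle_\psi$ and $B=\langle fK\rangle_\phi$. Inserting $(L^b)_{ac}=-i\epsilon_{bac}$ in the last definition and contracting with $\epsilon_{bac}$ gives

$$
X=\int f\,\vec\psi\cdot K_\lambda\vec\phi,\qquad
(K_\lambda\phi)^a=\frac12\Big(\rho^a\frac{\partial\phi^c}{\partial\lambda^c}-\rho^c\frac{\partial\phi^c}{\partial\lambda^a}\Big). \tag{2.4}
$$

We shall write $\psi=\psi_0+\psi'$ and $\phi=\phi_0+\phi'$, where $\psi_0$ is the $(1,0)$ wave and $\phi_0$ is the $(0,1)$ wave. These two are $\hat\rho$ and $\hat\lambda$ times functions of the lengths $\rho$ and $\lambda$. Every wave in $\psi'$ has $\ell_\lambda\ge2$, and every wave in $\phi'$ has $\ell\ge2$.

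## 3. Mass Operators.

Between the symmetric states (2.1), a two-body force $\sum_{i<j}V_{ij}$ may be replaced by $3V_{12}$. Suppose that it respects $SU(3)$, rotations, parity and time reversal. It then preserves the flavor representation, $6$ or $\bar3$, of the pair. The pair is symmetric in space, spin and flavor together, so its spin changes exactly when $\psi$ and $\phi$ are interchanged. The part of $3V_{12}$ that is a vector in spin must therefore act as

$$
(aP_\psi+bP_\phi)\,\vec L\cdot\vec s_+
+\tfrac1{\sqrt3}(c_6P_6+c_3P_{\bar3})\big(|\psi\rangle\langle\phi|+|\phi\rangle\langle\psi|\big)\,\vec L\cdot\vec s_- , \tag{3.1}
$$

where the $P$'s are projectors and the four constants are real.

Define

$$q=a+b,\qquad \Gamma=c_3-c_6 .$$

By (2.1) and (2.2), this operator equals $\frac13q\,\vec L\cdot\vec S$ on the ${}^48$. In the ${}^210$, ${}^21$ and ${}^28$, the $J=\frac32$ diagonal element exceeds the $J=\frac12$ element by

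$$
d_{10}=b-c_6,\qquad d_1=a+c_3=q-d_{10}+\Gamma,\qquad d_8=\tfrac12(q-\Gamma). \tag{3.2}
$$

The ${}^28$–${}^48$ element is proportional to $a-b+c_3+c_6=d_1-d_{10}$. The spin-orbit force thus enters the masses only through $q$, $d_{10}$ and $\Gamma$. For the $N$ and $\Delta$ states these formulas need only isospin, with $I=1,0$ in place of $6,\bar3$.

### 3.1. The Two Models.

For equal masses, the spin-orbit potential of [3] reads

$$
V_{12}=f(\rho)\,{\cal F}\,\Big[3\,\vec\ell\cdot\vec s_+-\tfrac1{\sqrt3}(\vec\rho\times\vec p_\lambda)\cdot\vec s_-\Big]. \tag{3.3}
$$

The two terms are known as the two-body and three-body spin-orbit forces [1]. In the quark model ${\cal F}=1$. In the chiral quark model ${\cal F}$ is the scalar product of Gell-Mann matrices, equal to $\frac43$ on the $6$ and $-\frac83$ on the $\bar3$. Table 1 follows.

| | $a$ | $b$ | $c_6$ | $c_3$ | $q$ | $d_{10}$ | $\Gamma$ |
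|---|---|---|---|---|---|---|---|
| Quark model | $9A$ | $9B$ | $-3X$ | $-3X$ | $9A+9B$ | $9B+3X$ | $0$ |
| Chiral model | $-24A$ | $12B$ | $-4X$ | $8X$ | $12B-24A$ | $12B+4X$ | $12X$ |

*Table 1. Spin-orbit constants of the two models.*

With a constant absorbed in $f$, the parameters of [3] are $({\cal SO}_1,{\cal SO}_2,{\cal SO}_3)=(A,X,3B)$. The two chiral fits, with and without $SU(3)$ breaking in the spin operators, have

$$
(A,X,3B)=(-1.106,\,15.93,\,17.40)\quad\text{and}\quad(0.744,\,16.24,\,20.38)\ \text{MeV}. \tag{3.4}
$$

As a check, the second set gives $d_{10}=146.5$ MeV and $d_1=112.1$ MeV. The spectrum printed in [3] has $147$ and $112$.

The other forces do not distinguish the models in the $SU(3)$ limit. A tensor force acts only on spin triplet pairs, so it has one constant for $\psi$ and one for $\phi$, and ${\cal F}$ merely rescales each. A central force assigns an energy to each of the four pair channels. Since $\psi$ and $\phi$ have equal weight in every state (2.1), it enters only through a common mass and the two triplet–singlet differences. These differences are $1$ and $1$ for $\vec s_1\cdot\vec s_2$, and $\frac13$ and $-\frac53$ for ${\cal F}\,\vec s_1\cdot\vec s_2$, each multiplied by its own free integral.

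With free constants, then, *the $SU(3)$ symmetric chiral model produces every $SU(3)$ symmetric two-body mass matrix, and the quark model is its hyperplane $\Gamma=0$.* In this limit the chiral model fits any data at least as well as the quark model does.

### 3.2. Galilean Invariance.

A Galilean invariant force between quarks 1 and 2 depends on $\vec\rho$ and $\vec p_\rho$ but not on $\vec\lambda$ or $\vec p_\lambda$. By parity it commutes with $\vec\rho\to-\vec\rho$, so it cannot connect $\psi$ to $\phi$. Hence $c_3=c_6=0$, whatever its range, nonlocality or flavor dependence.

We may add any flavor blind term $\sum_i\vec s_i\cdot\vec O_i$, such as Thomas precession in a two- or three-body confining potential. Since $\vec O_3$ is even under $1\leftrightarrow2$, this term acts as a combination of $P_\psi\vec L\cdot\vec s_3$ and $P_\phi\vec L\cdot\vec s_3$. Now $\vec s_3=\vec S-\vec s_+$, and within the $70$-plet $P_\psi\vec L\cdot\vec S$ and $P_\phi\vec L\cdot\vec S$ both equal $\frac12\vec L\cdot\vec S=\frac34\vec L\cdot\vec s_+$. The term therefore only shifts $a$ and $b$. For all these forces, and for any wave functions,

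$$
\Gamma=0,\qquad d_8=\tfrac12q,\qquad d_1=q-d_{10}. \tag{3.5}
$$

These are the constraints associated with gluon exchange in [5,6]. For oscillator wave functions, the insensitivity of the nonstrange relation to the flavor structure of the $\vec\ell\cdot\vec s_+$ term can already be seen in Table I of [6].

Goldstone boson exchange at order $1/m^2$ gives only spin-spin and tensor forces [2,7], so it obeys (3.5) as well. The fits (3.4) have $\Gamma=191$ and $195$ MeV. They rely on an operator that this exchange does not supply.

## 4. Constraints from the Schrödinger Equation.

### 4.1. Hypercentral Confinement.

Suppose that $H_0$ is invariant under six-dimensional rotations of $(\vec\rho,\vec\lambda)$ and that the $70$-plet is built on the vector representation. This covers every confining potential that depends only on $R=(\rho^2+\lambda^2)^{1/2}$. Then $\vec\psi=\vec\rho\,w(R)$ and $\vec\phi=\vec\lambda\,w(R)$, so that $A=\int f\rho^2w^2$ and $B=0$. Averaging (2.4) over $\hat\rho$ and integrating by parts in $\vec\lambda$,

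$$
X=\tfrac13\int f\rho^2\,w\,\vec\nabla_\lambda\cdot(\vec\lambda w)
=\tfrac13\int f\rho^2\big(3w^2+\tfrac12\vec\lambda\cdot\vec\nabla_\lambda w^2\big)=\tfrac12A .
$$

For every $f$, the three constants of [3] lie on the line

$$
{\cal SO}_1=2\,{\cal SO}_2,\qquad{\cal SO}_3=0, \tag{4.1}
$$

and rescaling $f$ reaches all of it. From Table 1,

$$
\begin{aligned}
\text{quark model:}&\quad d_{10}=q/6,\qquad\ \ \ d_1=5\,d_{10},\\
\text{chiral model:}&\quad d_{10}=-q/12,\quad\ d_1=-10\,d_{10}.
\end{aligned}\tag{4.2}
$$

The oscillator case goes back to [1]. Equation (18) of [6] also expresses its oscillator constants through one integral, with a ratio $d_{10}/q$ of the same sign as ours but smaller. That tie is not imposed in the fits of [6].

### 4.2. Pair Confinement.

Now take nonrelativistic quarks with the pair potential $\frac12\sigma r-2\alpha_s/3r$. Measure energies in units of $\epsilon=(\sigma^2/6m)^{1/3}$ and lengths in units of $(3m\epsilon)^{-1/2}$. The sum of $p_\rho^2$ over the three pairs is $\frac32(p_\rho^2+p_\lambda^2)$, so $H_0$ is the sum over pairs of

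$$
h=p_\rho^2+\rho-\kappa/\rho,\qquad\kappa=\alpha_s(2m/3\epsilon)^{1/2}. \tag{4.3}
$$

For orientation, $m=330$ MeV and $\sigma=0.18\ {\rm GeV}^2$ give $\kappa=0.93\,\alpha_s$.

Let $e_\ell(\kappa)$ be the lowest eigenvalue of $h$ with angular momentum $\ell$, and let $E$ be the exact energy of $\psi$ and $\phi$. The three pairs contribute equally to the trace of $H_0$ over the doublet. Therefore

$$
\langle h-e_1\rangle_\psi+\langle h-e_0\rangle_\phi=\tfrac23E-e_0-e_1\equiv\delta . \tag{4.4}
$$

Each term on the left is nonnegative, wave by wave. The statement $\delta\ge0$ is an inequality of the Hall–Post type [8]. We shall use the fact that it is nearly saturated.

The trial function $w=\exp(-\alpha^2R^2/2)$ bounds both $E$ and the ground state energy $E_0$:

$$
\tfrac23E\le4\alpha^2+\frac{14/\alpha-10\kappa\alpha}{3\sqrt\pi},\qquad
\tfrac13E_0\le\tfrac32\alpha^2+\frac{2/\alpha-2\kappa\alpha}{\sqrt\pi}. \tag{4.5}
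$$

For lower bounds we use the standard device of sharing the kinetic energy between the two potentials. Writing $h=[(1-\theta)p_\rho^2+\rho]+[\theta p_\rho^2-\kappa/\rho]$ gives

$$
e_\ell(\kappa)\ge(1-\theta)^{1/3}e_\ell(0)-\frac{\kappa^2}{4\theta(\ell+1)^2},\qquad0<\theta<1. \tag{4.6}
$$

The linear eigenvalues are $e_\ell(0)=2.3381\ldots,\ 3.3612\ldots,\ 4.2481\ldots$ for $\ell=0,1,2$ [9]. The orbital excitation energy $\omega=E-E_0$ is bounded below by using $E\ge\frac32(e_0+e_1)$. Table 2 collects the results.

| $\kappa$ | $\frac23E\le$ | $E_0\le$ | $e_0\ge$ | $e_1\ge$ | $\delta\le$ | $\omega\ge$ |
|---|---|---|---|---|---|---|
| $0$ | 5.7202 | 7.0344 | 2.3381 | 3.3612 | 0.0209 | 1.514 |
| $1/2$ | 5.0519 | 5.7564 | 1.8743 | 3.0911 | 0.0865 | 1.691 |

*Table 2. Energy bounds. For $E$ and $E_0$ we take $\alpha=0.69,\,0.72$ in the first row and $0.73,\,0.79$ in the second. The second row uses $\theta=\frac14$ for $e_0$ and $\theta=\frac19$ for $e_1$.*

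Let $W=\gamma(\rho)\,\vec\ell\cdot\vec s_+$ be the spin-orbit force in the even triplet waves, with $\gamma$ arbitrary. Call it *stable* if $h+W\ge e_0$ there, which means that it pushes no even level with $\ell\ge2$ below the $S$ wave. An unstable force moves a pair level by more than the whole $S$–$D$ spacing.

Couple the $L=1$ of $\phi$ with the pair spin to total angular momentum zero. In this state $\vec L\cdot\vec s_+=-2$, so $W$ has expectation value $-2b/3$ by (3.1). Stability gives $2b/3\le\langle h-e_0\rangle_\phi\le\delta$. Hence *every stable force obeys*

$$
b\le\tfrac32\delta\le\begin{cases}0.021\,\omega,&\kappa=0,\\ 0.077\,\omega,&\kappa=\frac12 .\end{cases} \tag{4.7}
$$

### 4.3. The Coulombic Spin-Orbit Force.

The Coulombic function $f\propto\rho^{-3}$ is too singular to be stable, although its first-order matrix elements are finite. For linear confinement we can bound all three of them. We set $\kappa=0$ and $f=\rho^{-3}$, since the strength and sign of the coupling cancel in ratios. Then

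$$
H_0=\tfrac32(p_\rho^2+p_\lambda^2)+\rho+U,\qquad
U=\tfrac12|\vec\rho+\sqrt3\vec\lambda|+\tfrac12|\vec\rho-\sqrt3\vec\lambda|\ \ge\ \sqrt3\,\lambda, \tag{4.8}
$$

and $E\le8.5803$. The potential is Lipschitz and confining, so the eigenfunctions are twice continuously differentiable and decay exponentially. This justifies the integrations by parts below.

*The coupling between waves.* With $z=\hat\rho\cdot\hat\lambda$,

$$2U^2=\rho^2+3\lambda^2+\big[(\rho^2+3\lambda^2)^2-12\rho^2\lambda^2z^2\big]^{1/2}.$$

Thus $U$ is a decreasing concave function of $z^2$. Its total drop is $(\rho^2+3\lambda^2)^{1/2}-\max(\rho,\sqrt3\lambda)\le(\sqrt2-1)\rho$. By concavity,

$$0\le U|_{z=0}-U\le(\sqrt2-1)\rho z^2 .$$

Put $\bar U=U|_{z=0}-(\sqrt2-1)\rho/4$, which depends only on the two lengths. The average of $(U-\bar U)^2/\rho^2$ over $z$ is at most

$$
\beta^2\equiv(\sqrt2-1)^2\int_0^1\max(\tfrac14,z^2-\tfrac14)^2dz
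=(\sqrt2-1)^2\Big(\frac1{16}+\frac1{30}+\frac{\sqrt2}{60}\Big)<0.0205 . \tag{4.9}
$$

Let $u$ be $\psi'$, $\phi'$ or $\phi$, and define

$$T_u=\int\frac{|\nabla_\rho u|^2}{\rho}\ \ge\ \Big\langle\frac{\vec\ell^{\,2}}{\rho^3}\Big\rangle_u,\qquad Y_u=\int\frac{|\nabla_\lambda u|^2}{\rho}.$$

Multiply the corresponding Schrödinger equation by $\vec u/\rho$ and integrate. The Laplacians do not mix partial waves, and $\int\rho^{-1}\vec u\cdot p_\rho^2\vec u\ge T_u$ because $-\nabla^2\rho^{-1}\ge0$. We obtain

$$
\tfrac32(T_u+Y_u)+\sqrt3\,\langle\lambda/\rho\rangle_u\le E\langle1/\rho\rangle_u-\|u\|^2+\beta\|u\| . \tag{4.10}
$$

The last term is absent for $u=\phi$. In the other two cases it bounds the matrix element of $U/\rho$ between $u$ and $\psi_0$ or $\phi_0$. There orthogonality lets us subtract $\bar U$, and (4.9) applies because $\vec\psi_0^{\,2}$ and $\vec\phi_0^{\,2}$ do not depend on $z$.

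*The integral $A$.* On $\psi'$ we have $\ell_\lambda\ge2$, so by scaling $\frac32p_\lambda^2+\sqrt3\lambda\ge(9/2)^{1/3}e_2>7.013$. With $x=\langle\vec\ell^{\,2}/\rho^3\rangle_{\psi'}$, equation (4.10) gives

$$\tfrac32x\le1.57\langle1/\rho\rangle_{\psi'}-\|\psi'\|^2+\beta\|\psi'\| .$$

Use $1.57/\rho\le1.5/\rho^3+0.62$, valid for all $\rho>0$, and $\langle\rho^{-3}\rangle_{\psi'}\le x/2$. Then

$$
\tfrac34x\le-0.38\|\psi'\|^2+\beta\|\psi'\|\le\beta^2/1.52<0.0135 . \tag{4.11}
$$

Next multiply the equation for $\psi$ by $(\partial_\rho+1/\rho)\vec\psi$ and integrate. The result is the radial force sum rule [10], with no contact term because $\psi$ vanishes at $\rho=0$:

$$3\langle\vec\ell^{\,2}/\rho^3\rangle_\psi=1+\langle\partial_\rho U\rangle_\psi .$$

Since $U$ is even and convex in $\vec\rho$, we have $\partial_\rho U\ge0$. The number $Z=\frac12\langle\vec\ell^{\,2}/\rho^3\rangle_\psi$ therefore satisfies $Z\ge\frac16$, and also $Z\ge\langle\rho^{-3}\rangle_\psi$. Finally, $K=\frac12\vec\ell^{\,2}$ on $\psi_0$ and $K\ge-\frac14\vec\ell^{\,2}$ on $\psi'$. Hence

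$$
A\ge Z-\tfrac34x\ge Z-0.0135 . \tag{4.12}
$$

*The integral $B$.* On $\phi$ and $\phi'$ we have $\ell_\lambda\ge1$, so $\frac13p_\lambda^2+\sqrt3\lambda\ge e_1$. As $E-e_1<5.22$, equation (4.10) becomes

$$
\tfrac32T_u+\tfrac76Y_u\le5.22\langle1/\rho\rangle_u-\|u\|^2+\beta\|u\| . \tag{4.13}
$$

Equation (4.6) with $\theta=\frac12$ shows that $h-4.3/\rho\ge2.344>e_0$ for $\ell\ge2$. By (4.4), $\langle1/\rho\rangle_{\phi'}\le\delta/4.3$. For $u=\phi'$ the right side of (4.13) is then at most $5.22\,\delta/4.3+\beta^2/4<0.0307$. Since $|K|\le\frac14\vec\ell^{\,2}$ for $\ell\ge2$, and $K=0$ on $\phi_0$,

$$
|B|\le\tfrac14T_{\phi'}<0.0052,\qquad Y_{\phi'}<0.0264 . \tag{4.14}
$$

*The integral $X$.* Let $n=\langle1/\rho\rangle_\phi$. Table 2 gives $h-1/(2\rho)\ge1.8743$, so $n\le2(e_0+\delta-1.8743)<0.97$. By the Jensen and Schwarz inequalities,

$$\tfrac34n^{3/2}\le\tfrac34\langle\rho^{-3/2}\rangle_\phi=-\int\rho^{-1/2}\,\vec\phi\cdot\partial_\rho\vec\phi\le T_\phi^{1/2}.$$

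For $u=\phi$, equation (4.13) without its last term now gives $\frac76Y_\phi\le5.22n-1-\frac{27}{32}n^3$. The right side increases for $n<1$, so

$$Y_{\phi_0}\le Y_\phi<2.83 .$$

In terms of the matrix $M_{ac}=\partial u^c/\partial\lambda^a$, we have $K_\lambda\vec u=\frac12({\rm tr}M-M)\vec\rho$. Choosing $\vec\rho$ along the third axis shows that

$$|K_\lambda\vec u|^2=\tfrac14\rho^2\big[(M_{11}+M_{22})^2+M_{13}^2+M_{23}^2\big]\le\tfrac12\rho^2|M|^2 .$$

For $u=\phi_0$ the matrix $M$ is symmetric and independent of $\hat\rho$. The average of $|K_\lambda\vec\phi_0|^2$ over $\hat\rho$ is then $\frac1{12}\rho^2[({\rm tr}M)^2+|M|^2]$. The two terms have equal integrals over $\vec\lambda$, because $\vec\phi_0$ has no curl. Thus $\int|K_\lambda\vec\phi_0|^2/\rho^3=Y_{\phi_0}/6$, and the Schwarz inequality in (2.4) gives

$$
|X|\le\sqrt Z\,\Big[(Y_{\phi_0}/6)^{1/2}+(Y_{\phi'}/2)^{1/2}\Big]<0.802\sqrt Z . \tag{4.15}
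$$

The bounds on $|B|/A$ and $|X|/A$ from (4.12), (4.14) and (4.15) are weakest at $Z=\frac16$. *For the exact wave function of linear confinement, and a Coulombic force of any strength,* we conclude that

$$
|{\cal SO}_3|\le0.11\,|{\cal SO}_1|,\qquad|{\cal SO}_2|\le2.2\,|{\cal SO}_1| . \tag{4.16}
$$

In the chiral model, Table 1 gives

$$
\frac{|d_{10}|}{|q|}\le\frac{3|B|+|X|}{6A-3|B|}\le\frac{0.0156+0.802\sqrt Z}{6Z-0.0966}<0.38 . \tag{4.17}
$$

## 5. The Comparison with Experiment.

We use the mass ranges of Table 3. They are not statistical errors, so we let every mass vary independently over its whole range.

| State | Range | Central | State | Range | Central |
|---|---|---|---|---|---|
| $N(1535)\,\frac12$ | 1515–1545 | 1530 | $\Delta(1620)\,\frac12$ | 1590–1630 | 1610 |
| $N(1650)\,\frac12$ | 1635–1665 | 1650 | $\Delta(1700)\,\frac32$ | 1690–1730 | 1710 |
| $N(1520)\,\frac32$ | 1510–1520 | 1515 | $\Lambda(1405)\,\frac12$ | 1404–1407 | 1405 |
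| $N(1700)\,\frac32$ | 1650–1800 | 1720 | $\Lambda(1520)\,\frac32$ | 1518–1520 | 1519 |
| $N(1675)\,\frac52$ | 1665–1680 | 1675 | $\Lambda(1830)\,\frac52$ | 1820–1830 | 1825 |

*Table 3. Masses in MeV [11].*

The $\Delta$ states are unmixed, so $d_{10}$ is measured directly. It lies between $60$ and $140$ MeV, with central value $100$ MeV.

The nucleon masses limit $q$. Let $Q_J$ be the diagonal elements of the ${}^4N$ states. For $J=\frac12,\frac32,\frac52$, the operator $\vec L\cdot\vec S$ takes the values $-\frac52,-1,\frac32$, and any tensor force contributes in the ratio $-5:4:-1$. Central and tensor forces therefore cancel in

$$
10\,q=9N(1675)-4Q_{3/2}-5Q_{1/2}. \tag{5.1}
$$

A diagonal element of a $2\times2$ mass matrix lies between its eigenvalues. Whatever the mixing angles, $q_-\le q\le q_+$, where

$$
\begin{aligned}
q_+&=\tfrac1{10}[9N(1675)-4N(1520)-5N(1535)]\le150.5\ {\rm MeV},\\
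q_-&=\tfrac1{10}[9N(1675)-4N(1700)-5N(1650)]\ge-54\ {\rm MeV}.
\end{aligned}\tag{5.2}
$$

The central values are $q_+=136.5$ MeV and $q_-=-5.5$ MeV.

### 5.1. The Chiral Quark Model.

The published fits (3.4) fail each test of section 4.

They are far from the hypercentral line (4.1). They have $b=4\,{\cal SO}_3=70$ and $82$ MeV, which by (4.7) would require $\omega>3.3$ GeV for linear confinement and $\omega>0.9$ GeV at $\kappa=\frac12$. The observed orbital spacing is about $0.5$ GeV. This second test assumes only stability, and it does not depend on the relative weight of the two terms in (3.3). Lastly, the fits have $|{\cal SO}_3/{\cal SO}_1|=16$ and $27$, against the Coulombic limit of $0.11$ in (4.16).

The reason is that the fits place the $\vec\ell\cdot\vec s_+$ energy mainly in the even waves. Confinement keeps an even pair almost entirely in the $S$ wave, where that force vanishes.

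Refitting does not help. Combining (5.2) with (4.2) and (4.17) gives

$$
\Delta(1700)-\Delta(1620)\le\begin{cases}4.5\ {\rm MeV},&\text{hypercentral confinement, any }f,\\ 57.2\ {\rm MeV},&\text{linear confinement, Coulombic }f.\end{cases} \tag{5.3}
$$

Both limits lie below the measured range. At the central masses they are $0.5$ and $52$ MeV, against $100$ MeV. They allow arbitrary central and tensor forces, and they use no strange baryon, no $SU(3)$ relation and no mixing angle.

Replacing ${\cal F}$ by $\vec\tau_1\cdot\vec\tau_2$ changes the ratio of its two eigenvalues from $-2$ to $-3$, which only tightens both limits. So (5.3) also excludes the pure meson exchange potential of [6], once its constants are required to come from that potential.

### 5.2. The Quark Model.

In the unconstrained fits of [3], the quark model inverted the $\Delta$ doublet while the chiral model ordered both the $\Delta$ and the singlet doublets correctly. With hypercentral wave functions the verdict is reversed. By (4.2), the quark model gives $d_1$ and $d_{10}$ the same sign, as observed, and the chiral model gives them opposite signs.

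The size is still wrong, since $d_{10}=q/6<26$ MeV. A Thomas term from confinement removes this limit by changing the relative weight of the two terms in (3.3). It leaves (3.5) intact, and we now test that relation.

### 5.3. The $\Lambda(1405)$.

Consider any combination of the forces of section 3.2. We take the spin-orbit and tensor parts to be $SU(3)$ symmetric. The central part of the mass operator, which commutes with $\vec L$ and $\vec S$, may break $SU(3)$ arbitrarily and may include three-body terms. In particular it may mix the singlet and octet $\Lambda$'s by any amount.

Define

$$
D=N(1650)-N(1535),\qquad G=\Lambda(1830)-\Lambda(1405)-N(1675)+N(1535),
$$

and let $\xi=Q_{1/2}-N(1535)$, so that $0\le\xi\le D$. Equation (5.1) gives $q\le q_+-\xi/2$.

The off-diagonal element $v$ of the $J=\frac12$ nucleon matrix satisfies $v^2=\xi(D-\xi)$. Central forces cannot change the quark spin. The same $v$ therefore connects the ${}^28$ and ${}^48$ $\Lambda$ states, and the ${}^21$–${}^48$ element vanishes. The spacings among the ${}^48$ diagonal elements are also the same for $\Lambda$ and $N$. Hence the $J=\frac12$ quartet element of the $\Lambda$ matrix equals $\Lambda(1405)+G+\xi$, where $G>0$.

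Let $C_J$ be the $2\times2$ block of the $\Lambda$ matrix with quark spin $\frac12$, and let $\mu_J$ be its lower eigenvalue. The central part does not depend on $J$, so $C_{3/2}-C_{1/2}={\rm diag}(d_1,d_8)$. By the variational principle,

$$\Lambda(1520)\le\mu_{3/2}\le\mu_{1/2}+\max(d_1,d_8).$$

Eliminating the quartet component of the $J=\frac12$ eigenvector shows that $\Lambda(1405)$ is an eigenvalue of $C_{1/2}-{\rm diag}\big(0,\,v^2/(G+\xi)\big)$. Thus $\mu_{1/2}\le\Lambda(1405)+v^2/(G+\xi)$. With (3.5),

$$
\Lambda(1520)-\Lambda(1405)\le\max\big(q-d_{10},\,\tfrac12q\big)+\frac{\xi(D-\xi)}{G+\xi}. \tag{5.4}
$$

The first term is at most $\max(q_+-d_{10},\frac12q_+)-\xi/4$. Maximizing $-\xi/4+\xi(D-\xi)/G$ over $\xi$ leaves an inequality among masses alone:

$$
\Lambda(1520)-\Lambda(1405)\le\max\Big(q_+-\Delta(1700)+\Delta(1620),\ \tfrac12q_+\Big)+\frac{(4D-G)^2}{64\,G}. \tag{5.5}
$$

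At the central masses the right side is $71$ MeV and the left side is $114$ MeV. Over all of Table 3 we have $90\le D\le150$ MeV and $248\le G\le306$ MeV. The right side is then below $99$ MeV, while the left side is at least $111$ MeV. The inequality fails everywhere in the ranges.

The conflict grows if $N(1535)$ and $N(1520)$ are each at least half spin $\frac12$, as the global fit to masses and decays indicates [12]. At the central masses we then have $q\le65.5$ MeV and $\xi\ge60$ MeV, and (5.4) gives $44$ MeV.

## 6. Conclusion.

For each form of confinement studied here, the Schrödinger equation rules out the constants that gave the chiral quark model its good fit. For hypercentral confinement, and for linear confinement with a Coulombic force, the nonstrange masses rule out that model itself. In the $SU(3)$ limit its advantage in the unconstrained fit came from the single constant $\Gamma$. Gluon exchange, Goldstone boson exchange at order $1/m^2$, Thomas precession and every Galilean invariant two-body force have $\Gamma=0$, and no mixture of them escapes (5.5).

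Several possibilities remain open. We have not bounded the integrals for the exact wave functions of a Y-shaped string or of a semirelativistic Hamiltonian. Equation (5.5) does not cover $SU(3)$ breaking in the spin-orbit and tensor forces, nor mixing with higher multiplets. A flavor dependent force that depends on the total momentum of the pair can generate $\Gamma$, and together with a Thomas term it evades both (5.3) and (5.5). Finally, the $\Lambda(1405)$ may be displaced by the $\bar KN$ threshold, or may not belong to the $70$-plet. That would remove the conflict with (5.5) but would not affect (5.3).
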